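# Heavy-tailed jobs, multi-server networks and tail-optimal blind scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one server and heavy-tailed job sizes, processor sharing achieves the optimal response time tail without looking at the sizes. With several servers, the optimal tail has so far been attained only by policies that know every size. We show that sharing capacity in proportion to the logarithm of attained service attains it at every stable load, with no knowledge of the sizes, their distribution or the load. The same rule is optimal with unequal servers, multiserver jobs and routing, where we identify the optimal tail through a linear program. Finally, we show that the optimal tail is compatible with a mean response time arbitrarily close to the optimal mean.

## 1. Introduction

Job sizes with power-law tails have been measured in web traffic (Crovella and Bestavros, 1997), process lifetimes (Harchol-Balter and Downey, 1997) and data centres (Tirmazi et al., 2020). Such systems have many servers, they are judged by high quantiles of the response time, and their schedulers seldom know how long a job will run. This paper determines the best response time tail available to them and shows how to reach it without information on sizes.

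The single-server case is classical. If jobs arrive at rate $\lambda$ and their size $S$ is regularly varying, then the stationary response time $T$ satisfies
$$
\mathrm P(T>x)\sim \mathrm P\big(S>(1-\lambda \mathrm ES)x\big),\qquad x\to\infty, \tag{1.1}
$$
under processor sharing (Zwart and Boxma, 2000) and under shortest remaining processing time, SRPT (Nuyens et al., 2008). No policy has a smaller tail constant (Wierman and Zwart, 2012; Yu and Scully, 2024), and policies satisfying (1.1) are called *strongly tail-optimal*.

For the M/G/$n$ queue the corresponding benchmark is
$$
\mathrm P(T>x)\sim \mathrm P\big(S>\min\{1,\,n-\lambda \mathrm ES\}\,x\big). \tag{1.2}
$$
Li et al. (2026a) showed that multi-server SRPT misses it, and that their policy SPLIT attains it when $\lambda\mathrm ES<n-1$. The remaining loads were settled by DynaSPLIT (Li et al., 2026b). Both policies use the size of every job, and DynaSPLIT also uses the load.

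Three questions remained. For unknown sizes, the best result is TAGS-SPLIT (Li et al., 2026a), which only approaches (1.2) as a threshold is tuned, and whose analysis relies on an approximation. The same paper poses the open problem of optimizing the mean and the tail together. For systems with general service constraints, where the mean has been optimized in heavy traffic (Xie et al., 2026), we know of no result identifying the optimal tail.

Our first contribution settles the first and third questions. In a general multi-class network we associate with each job an *ideal time* $Y$, computed from a linear program. Theorem 3.2 shows that no policy improves on the tail constant of $Y$. Theorem 3.8, the main result, shows that $\mathrm P(T>x)\sim\mathrm P(Y>x)$ under one parameter-free rule: serve the jobs at rates proportional to $\log(e+\text{attained service})$, as fast as the constraints allow. For the M/G/$n$ queue this gives (1.2) at every stable load (Corollary 4.1). The model is described in Section 2, and the two theorems are proved in Section 3.

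The idea that large jobs must be favoured, by an amount growing with their size, is due to Li et al. (2026a,b). Our analysis uses a random time change, which Grishechkin (1992) used to turn single-server weighted processor sharing into a branching process. With several servers the result is a nonlinear self-exciting process, which we construct by thinning as in Brémaud and Massoulié (1996). The new step is an exponential moment inequality for this process whose fixed point is the value of the linear program.

Our second contribution, in Section 4, concerns the mean. Theorem 4.3 shows that every regenerative policy with finite mean response time can be made strongly tail-optimal at an arbitrarily small cost in the mean. Section 5 lists what remains open.

## 2. Notations and background

### 2.1. Basic notations

Constants $c,C>0$ may change from line to line, and $\|\cdot\|_2$ is the $L^2$ norm.

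| Symbol | Meaning |
|---|---|
| $m,\ S,\ T$ | Mark, total size and response time of a job. |
| $\sigma(m)$ | Vector in $\mathbb R_+^K$ of the job's work in each class. |
| $\Lambda,\ \rho$ | $\Lambda$ is $\lambda$ times the law of $m$, and $\rho=\int\sigma\,d\Lambda$ is the load vector. |
| $r_k,\ Y$ | Spare rate of class $k$ and ideal time of a job; see (2.2). |
| $w(a)$ | The weight $\log(e+a)$. |
| $U(a)$ | $\int_0^a dy/w(y)$. The ratio $w(a)U(a)/a$ is bounded and tends to $1$ as $a\to\infty$. |

### 2.2. Service systems

There are $K$ classes of work and finitely many *modes*. A mode is a finite set of *slots*, each with a class and a positive speed. Every class has a slot in some mode. We write $c_{\min},c_{\max}$ for the extreme slot speeds and $c_{\rm tot}$ for the largest total speed of a mode.

An *assignment* selects a mode and puts distinct jobs into some of its slots, each job into a slot of its current class. The job is then served at the speed of that slot. Preemption is free and time sharing is allowed, so the feasible rate vectors are the convex combinations of those given by assignments. The M/G/$n$ queue has one class and one mode with $n$ slots of unit speed.

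Jobs arrive to an initially empty system as a Poisson process of rate $\lambda$. They carry iid marks $m=((k_1,s_1),\dots,(k_l,s_l))$. Such a job needs $s_1>0$ units of class $k_1$ work, then $s_2>0$ units of class $k_2$ work, and so on. These *stages* may be arbitrarily dependent, and $S=\sum_i s_i$.

For demands $x=(x_j)$ on finitely many jobs with given classes, let
$$\Phi(x)=\inf\{t>0:\ x/t\text{ is a feasible rate vector}\}.$$
The function $\Phi$ is monotone and subadditive, and $\max_jx_j/c_{\max}\le\Phi(x)\le\sum_jx_j/c_{\min}$.

Now mark one job of class $k$, and suppose that there are unlimited unmarked jobs of every class. Each assignment gives a pair $(x_0,X)\in\mathbb R_+\times\mathbb R_+^K$, consisting of the rate of the marked job and the total rates of the unmarked jobs by class. Let $\mathcal C_k$ be the convex hull of these finitely many pairs. It is a full-dimensional polytope, closed under decreasing coordinates. Hence, for a finite set $V_k$ of non-negative vectors,
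$$
\mathcal C_k=\{(x_0,X)\ge0:\ v_0x_0+v\cdot X\le1\ \text{ for all }(v_0,v)\in V_k\}. \tag{2.1}
$$
Let $\bar v$ be the largest coordinate occurring in $\bigcup_kV_k$. The section $x_0=0$ of $\mathcal C_k$ is the capacity region of the system, so $\gamma=\max_{V_k}v\cdot\rho$ does not depend on $k$.

**Standing assumptions.** We have $\gamma<1$, $\mathrm ES^p<\infty$ for some $p>1$, and every job has at most $L$ stages.

**Definition 2.1.** The *spare rate* of class $k$ and the *ideal time* of a job are
$$
r_k=\max\{r:(r,\rho)\in\mathcal C_k\}=\min_{(v_0,v)\in V_k,\ v_0>0}\frac{1-v\cdot\rho}{v_0},\qquad Y=\sum_i\frac{s_i}{r_{k_i}}. \tag{2.2}
$$

Thus $r_k>0$ is the highest rate one job can receive while the system keeps up with all other work. With $r_{\min},r_{\max}$ the extreme spare rates, $r_{\min}Y\le S\le r_{\max}Y$.

**Lemma 2.2.** *There is a constant $c_0$ with the following property. If a job of class $k$ demands $x_0\ge0$, and the other jobs demand at most $b$ each, with class totals $X$, then*
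$$\Phi\le\max_{(v_0,v)\in V_k}(v_0x_0+v\cdot X)+c_0b.$$

*Proof.* By (2.1), $(x_0,X)$ is a non-negative combination of the pairs generating $\mathcal C_k$, with coefficients $t_i$ summing to the maximum above. Run the corresponding assignments for times $t_i$. In period $i$, each unmarked slot in use offers a capacity of $t_i$ times its speed.

For each class, lay the demands end to end along these capacities. A job lying within one capacity is served in that slot during that period, so it never uses two slots at once. The number of other jobs is at most the number of capacities, which is bounded by a constant. Serve each of them separately, in time at most $b/c_{\min}$. ∎

### 2.3. Policies and heavy tails

A *policy* $\pi$ is any measurable choice of feasible rates. It may be randomized and may even know the future. With $t_j$ the arrival times, put
$$
\mathrm P^\pi\big((m,T)\in E\big)=\limsup_{H\to\infty}\frac1{\lambda H}\,\mathrm E\,\#\{j:t_j\le H,\ (m_j,T_j)\in E\}.
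$$
A policy is *blind* if it observes only arrivals, departures, current classes and attained service. It is *regenerative* if it is non-anticipating, starts afresh whenever the system empties, and its busy periods have finite expected length and finite expected number $N$ of jobs. In that case the renewal–reward theorem identifies $\mathrm P^\pi$ with the stationary law,
$$
\mathrm E^\pi f(m,T)=\frac1{\mathrm EN}\,\mathrm E\sum_{j\le N}f(m_j,T_j). \tag{2.3}
$$
By Wald's identity, $m$ keeps its original law under (2.3).

**Definition 2.3.** A positive non-increasing function $G$ is *heavy-tailed* if it is intermediate regularly varying, that is,
$$\lim_{\varepsilon\downarrow0}\liminf_{x\to\infty}G((1+\varepsilon)x)/G(x)=1.$$
When $\mathrm P(Y>x)$ is heavy-tailed, we call $\pi$ *strongly tail-optimal* if $\mathrm P^\pi(T>x)\sim\mathrm P(Y>x)$.

Regularly varying tails are heavy-tailed. Iterating $G((1+\varepsilon)x)\ge G(x)/2$ gives $c,\zeta>0$ such that
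$$
G(y)\ge c\,(x/y)^\zeta G(x)\qquad\text{for all large }x\text{ and all }y\ge x. \tag{2.4}
$$
In particular $G(\delta x)=O(G(x))$ for every $\delta>0$, and $G$ decays at most polynomially.

### 2.4. Point processes

We use three standard facts. The first is in Last and Penrose (2017, Theorem 4.1), and the other two are in Brémaud (1981).

- **(P1)** If $\Pi$ is a Poisson process with intensity $\nu$ and $F\ge0$, then $\mathrm E\sum_{z\in\Pi}F(z,\Pi)=\int\mathrm EF(z,\Pi+\delta_z)\,\nu(dz)$.
- **(P2)** Let the marked points $(u_j,m_j)$ have compensator $\tau(u)\,du\,\Lambda(dm)$, with $\tau$ locally bounded and bounded away from zero. After the time change $t=\int_0^u\tau$ they form a Poisson process with intensity $dt\,\Lambda(dm)$.
- **(P3)** In the same setting, let $h\ge0$ be deterministic and vanish for large $u$, with $\iint(e^h-1)\,du\,d\Lambda<\infty$. Then $\mathrm E\exp\{\sum_jh(u_j,m_j)-\iint(e^h-1)\tau\,du\,d\Lambda\}\le1$.

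We also use Hölder's inequality in the following form. For a sub-probability measure $\nu$ and non-negative random variables $X_y$,
$$
\log\mathrm E\exp\int X_y\,\nu(dy)\le\int\log\mathrm Ee^{X_y}\,\nu(dy). \tag{2.5}
$$

## 3. Optimal tails and blind scheduling

We first show that the tail of $Y$ is a lower bound, and then that a blind policy attains it.

### 3.1. Bounds for arbitrary policies

A large job can beat its ideal time only by delaying a proportional number of small jobs. For one server this mechanism underlies the bounds of Wierman and Zwart (2012) and Yu and Scully (2024).

**Lemma 3.1.** *For every $\varepsilon\in(0,1)$ there are $\eta\in(0,1)$ and $B<\infty$ such that, for every policy $\pi$ and measurable set $A$ of marks, as $x\to\infty$,*
$$
\mathrm P^\pi(T>x,\,m\in A)\ge(1-o(1))\,\mathrm P(Y>(1+\varepsilon)x,\,m\in A)-\frac{\bar vB}{\eta x}\,\mathrm P^\pi(T>\eta x,\,S\le B). \tag{3.1}
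$$

*Proof.* Put $\eta=(1-\gamma)\varepsilon/(3L)$, and choose $B$ with $\int_{S>B}v\cdot\sigma\,d\Lambda\le\eta/2$ for all $(v_0,v)\in\bigcup_kV_k$. Call a job arriving at time $t$ *typical* if both of the following hold.

1. No other job with $Y>x$ arrives in $[t-x,t+x]$.
2. For every such $v$ and every interval $I\subset[t,t+x]$, the other jobs of size at most $B$ arriving in $I$ satisfy $\sum v\cdot\sigma\ge|I|\,v\cdot\rho-\eta x$.

By (P1), the bound $\mathrm EY<\infty$ and the functional law of large numbers, a job is typical with probability $1-o(1)$, uniformly in its mark and arrival time.

Consider a typical job with $Y>(1+\varepsilon)x$ and $T\le x$. One of its stages, say $(k,s)$, occupies a time interval $I$ with $s/r_k>|I|+\varepsilon x/L$. Take $(v_0,v)\in V_k$ attaining the minimum in (2.2), so that $v_0r_k=1-v\cdot\rho\ge1-\gamma$. Let $X$ be the service given to other jobs during $I$, by class. Then (2.1) gives
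$$v\cdot X\le|I|-v_0s\le|I|\,v\cdot\rho-3\eta x.$$

The jobs of size at most $B$ that arrive in $I$, at least $\eta x$ before its end, bring $v$-weighted work at least $|I|\,v\cdot\rho-2\eta x$. Hence at least $\eta x/(\bar vB)$ of them are unfinished when $I$ ends. Each of these has $T>\eta x$.

By condition 1, the windows $[t,t+x]$ of different typical jobs with $Y>(1+\varepsilon)x$ are disjoint. So the number of such jobs with $m\in A$ arriving in $[0,H]$ is at most
$$\#\{t_j\le H:T_j>x,\ m_j\in A\}+\frac{\bar vB}{\eta x}\,\#\{t_j\le H+x:T_j>\eta x,\ S_j\le B\}.$$
Take expectations, divide by $\lambda H$ and let $H\to\infty$. ∎

**Theorem 3.2.** *Let $G(x)=\mathrm P(Y>x)$ be heavy-tailed, and let $\pi$ be any policy.*

*(a) We have $\limsup_{x\to\infty}\mathrm P^\pi(T>x)/G(x)\ge1$. If $\mathrm P^\pi(T>x)=o(xG(x))$, the same holds with $\liminf$.*

*(b) For every $\delta>0$, the set $E_\delta=\{x\ge1:\mathrm P^\pi(T>x)\le(1-\delta)G(x)\}$ satisfies*
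$$\int_{E_\delta\cap[1,X]}\frac{dx}x=O(\log\log X).$$

*Proof.* (a) If $\mathrm P^\pi(T>x)=o(xG(x))$, the last term in (3.1) is $o(G(x))$. Let $x\to\infty$ and then $\varepsilon\downarrow0$. If that condition fails, the $\limsup$ is infinite.

(b) For small $\varepsilon$, (3.1) gives $\mathrm P^\pi(T>\eta x)\ge cxG(x)$ for all large $x\in E_\delta$. By (2.4) there is $\xi<1$ with $xG(x)/G(x^\xi)\to\infty$. Therefore no point of $[x^\xi,\eta x]$ lies in $E_\delta$.

For large $z$, any two points of $E_\delta\cap[z^\xi,z]$ thus have ratio at most $1/\eta$. Apart from a bounded initial segment, $O(\log\log X)$ such intervals cover $[1,X]$. ∎

**Remark 1.** For the M/G/$n$ queue, $\mathrm P(Y>x)$ is the right side of (1.2). Definition 2.3 therefore asks for exactly the tail attained by SPLIT and DynaSPLIT. Li et al. (2026a,b) phrase optimality as $\limsup\mathrm P^\pi(T>x)/\mathrm P^{\pi'}(T>x)\le1$ for every competitor $\pi'$. In our general model, Theorem 3.2 gives this inequality for all competitors whose tail is $o(xG(x))$. Any other competitor can gain a fixed factor only on the sparse set in (b). For one server, part (a) also gives the lower bound under intermediate regular variation conjectured by Yu and Scully (2024, Appendix A).

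### 3.2. Logarithmic sharing in virtual time

**Definition 3.3.** Under *logarithmic sharing* (LS), a job with total attained service $a_j$ has weight $w(a_j)$ and is served at rate
$$w(a_j)/\tau,\qquad\text{where }\tau=\Phi\big((w(a_i))_i\big)$$
is evaluated over the jobs present, in their current classes.

These rates are feasible by the definition of $\Phi$, and the policy is blind. When the system is empty we set $\tau=1/c_{\max}$. Then $\tau\ge1/c_{\max}$ always, and adding jobs cannot decrease $\tau$.

Define *virtual time* $u$ by $du=dt/\tau$. On this clock each job evolves deterministically, since $da/du=w(a)$. At virtual age $y$ it has attained service $U^{-1}(y)$, and it leaves at virtual age $U(S)$.

We construct the system directly on this clock. Let $\Pi$ be a Poisson process of points $(u,z,m)$, with $u,z\ge0$ and intensity $du\,dz\,\Lambda(dm)$. A point is *accepted* as a job entering at virtual time $u$ if $z\le\tau(u-)$. On a bounded interval the weights are bounded, so comparison with a linear birth process rules out explosion. The accepted points $(u_j,m_j)$ have compensator $\tau(u)\,du\,\Lambda(dm)$. By (P2), in real time $t=\int_0^u\tau$ this is the system under LS, and
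$$T_j=\int_{u_j}^{u_j+U(S_j)}\tau(u)\,du.$$

The construction is *monotone*. If points or jobs are added, induction over the acceptance times shows that every previously accepted point is still accepted. Hence $\tau$ and all response times can only increase.

A *guest* is an additional job with a deterministic mark $m$, inserted at a deterministic virtual time $u$. We denote its response time by $T^{u,m}$.

### 3.3. Bounds on the virtual clock

The bound $L$ on the number of stages is not used in this subsection. Put $\gamma'=(1+\gamma)/2$.

**Lemma 3.4.** *Let $0<\delta\le(1-\gamma)/2$. There are $\theta>0$, $C_0<\infty$ and functions $g_v\ge0$ with $\int_0^\infty g_v\le v\cdot\rho+\delta$ such that the following holds, with any one guest or with none. The function $\psi(u)=\theta^{-1}\log\mathrm Ee^{\theta\tau(u)}$ satisfies*
$$
\psi(u)\le C_0+\max_{(v_0,v)\in V_k}\Big\{v_0x_0(u)+\int_0^ug_v(u-y)\psi(y)\,dy\Big\}, \tag{3.2}
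$$
*where $k$ and $x_0(u)$ are the class and weight of the guest at time $u$. When it is absent, $x_0(u)=0$ and $k$ is arbitrary. Moreover,*
$$
\sup_u\psi(u)\le\Psi:=\frac{C_0+\bar vW}{1-\gamma'}, \tag{3.3}
$$
*where $W=w(S)$ for a guest of size $S$, and $W=0$ without a guest.*

*Proof.*

**1. Linearization.** Fix $b\ge1$. Serve the accepted jobs of weight above $b$ one at a time, and apply Lemma 2.2 to the remaining jobs and the guest. This gives
$$
\tau(u)\le\frac1{c_{\max}}+c_0b+\max_{(v_0,v)\in V_k}\{v_0x_0(u)+Z_v(u)\},\qquad Z_v(u)=\sum_{u_j\le u}h_v(u-u_j,m_j). \tag{3.4}
$$
Here, with $a=U^{-1}(y)$ and $\kappa(a)$ the class of the job at attained service $a$,
$$h_v(y,m)=w(a)\big(v_{\kappa(a)}+c_{\min}^{-1}\mathbf 1_{\{w(a)>b\}}\big)\mathbf 1_{\{a<S\}}.$$

**2. Choice of $b$ and $\theta$.** Since $da=w(a)\,dy$,
$$\iint h_v\,dy\,d\Lambda=v\cdot\rho+c_{\min}^{-1}\int(S-e^b+e)^+\,d\Lambda.$$
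Choose $b$ so that the last term is at most $\delta/2$. Put $q=1/(1-\gamma')$ and
$$g_v(y)=\frac1{q\theta}\int\big(e^{q\theta h_v(y,m)}-1\big)\,\Lambda(dm).$$
With $\bar h=\bar v+1/c_{\min}$ we have $h_v\le\bar h\,w(S)$ and $\int h_v\,dy\le\bar hS$. The inequality $e^z-1\le ze^z$ gives
$$\int_0^\infty g_v\le\int\Big(\int h_v\,dy\Big)(e+S)^{q\theta\bar h}\,d\Lambda.$$
Since $\mathrm ES^p<\infty$, dominated convergence shows that this is at most $v\cdot\rho+\delta\le\gamma'$ for small $\theta$. Fix such a $\theta$, valid for all of the finitely many $v$.

**3. Exponential moments.** Let $J=\int_0^ug_v(u-y)\tau(y)\,dy$. By (P3), $\mathrm Ee^{q\theta(Z_v(u)-J)}\le1$. Apply Hölder's inequality with exponents $q$ and $1/\gamma'$, and then (2.5) with the sub-probability density $g_v(u-\cdot)/\gamma'$. We obtain
$$\mathrm Ee^{\theta Z_v(u)}\le\big(\mathrm Ee^{\theta J/\gamma'}\big)^{\gamma'}\le\exp\Big\{\theta\int_0^ug_v(u-y)\psi(y)\,dy\Big\}.$$
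In (3.4), bound the exponential of the maximum by the sum of the exponentials. This proves (3.2) with $C_0=1/c_{\max}+c_0b+\theta^{-1}\log\max_k|V_k|$.

**4. Finiteness.** Steps 1–3 remain valid, with the same constants, if $\tau$ is replaced by $\tau\wedge n$ in both the acceptance rule and the definition of $\psi$. For this capped system $\psi\le n$. Thus (3.2) gives $\sup\psi\le C_0+\bar vW+\gamma'\sup\psi$ with both sides finite, which is (3.3). On any bounded interval the capped and original systems agree for all large $n$, almost surely. Fatou's lemma completes the proof. ∎

**Remark 2.** For a guest of large weight $W$, inequality (3.2) resembles the equation $\psi=\max_{V_k}\{v_0W+(v\cdot\rho)\psi\}$. By (2.2) its solution is $\psi=W/r_k$, which corresponds to the service rate $r_k$. The next lemma makes this precise.

**Lemma 3.5.**

*(a) Without a guest, $\sup_u\|\tau(u)\|_2<\infty$. For all $u$ and $m$, $\|T^{u,m}\|_2\le CS$.*

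*(b) For all $\varepsilon>0$ and $L_0<\infty$ there are $\theta,C>0$ such that*
$$\mathrm P\big(T^{u,m}>(1+\varepsilon)Y+yU(S)\big)\le Ce^{-\theta y}$$
*for all $u,y\ge0$ and all marks with at most $L_0w(S)$ stages.*

*Proof.* (a) Since $\mathrm Ee^{\theta(\tau-\psi)}=1$, we have $\|\tau\|_2\le\psi+\sqrt2/\theta$. Now use (3.3), Minkowski's inequality and $w(S)U(S)\le CS$.

(b) Apply Lemma 3.4 with a value of $\delta$ chosen below. Take $\ell$ with $\int_\ell^\infty g_v\le\delta$ for all $v$. Consider a stage of the guest that has class $k$ and occupies the virtual interval $[u',u'')$. Put
$$e_n=\sup\{(\psi(y)-W/r_k)^+:\ u'+n\ell\le y<u''\},$$
with $e_n=0$ if the range is empty. Then $e_0\le\Psi$.

For $y\in[u'+(n+1)\ell,u'')$, split the integral in (3.2) at lag $\ell$. Using $v_0\le(1-v\cdot\rho)/r_k$, we get
$$\psi(y)\le C_0+2\delta\Psi+\max_{V_k}\Big\{v_0W+(v\cdot\rho)\Big(\frac W{r_k}+e_n\Big)\Big\}\le C_0+2\delta\Psi+\frac W{r_k}+\gamma e_n.$$
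Hence $e_n\le(C_0+2\delta\Psi)/(1-\gamma)+\gamma^n\Psi$.

The coefficient of $W$ in $\Psi$ does not depend on $\delta$. We may therefore choose $\delta$, and then $n$, so that $e_n\le\varepsilon W/(2r_{\max})+C_1$, with $C_1$ independent of the guest. On the first $n\ell$ units of each stage we use $\psi\le\Psi$ instead.

Let $U_i$ be the virtual length of stage $i$. The numbers $WU_i-s_i$ are non-negative and sum to $WU(S)-S$. Integrating over the lifetime of the guest gives
$$\int_u^{u+U(S)}\psi\le Y+\frac{WU(S)-S}{r_{\min}}+\Big(\frac{\varepsilon W}{2r_{\max}}+C_1\Big)U(S)+L_0Wn\ell\Psi.$$
As $S\to\infty$ we have $WU(S)\sim S$, $U(S)=o(S)$ and $W\Psi=o(S)$. Since $S\le r_{\max}Y$, the right side is at most $(1+\varepsilon)Y$ once $S$ exceeds some $s_0$. For $S\le s_0$ the integral is at most $\Psi U(S)\le C_2U(S)$.

By (2.5), in both cases,
$$\mathrm E\exp\{\theta T^{u,m}/U(S)\}\le\exp\{\theta(1+\varepsilon)Y/U(S)+\theta C_2\}.$$
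Markov's inequality finishes the proof. ∎

**Lemma 3.6.** *LS is regenerative, and for every measurable $f\ge0$,*
$$
\mathrm E^{\rm LS}f(m,T)\le C\sup_u\int\|f(m,T^{u,m})\|_2\,\Lambda(dm). \tag{3.5}
$$

*Proof.* Fix $u$. Let $\Pi''$ consist of the points $(y,z,m)$ of $\Pi$ with $y\le u<y+U(S)$. Let $\tau'\le\tau$ be the process built from the other points, which are independent of $\Pi''$.

If no point of $\Pi''$ has $z\le\tau'(y-)$, the two systems coincide up to time $u$ and are empty at $u$. By Jensen's inequality, the system is therefore empty at $u$ with probability at least
$$\mathrm E\exp\Big\{-\int_0^u\tau'(y)\,\Lambda(U(S)>u-y)\,dy\Big\}\ge\exp\Big\{-\sup_y\mathrm E\tau(y)\int U(S)\,d\Lambda\Big\}>0.$$

In virtual time, the cycles formed by an idle period and a busy period are iid, and idle periods are exponential. If the mean cycle length $\mu$ were infinite, the idle fraction of $[0,V]$ would tend to zero almost surely, and hence in mean. This contradicts the last bound, so $\mu<\infty$.

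By the renewal–reward theorem, Fatou's lemma and (P1),
$$\frac1\mu\,\mathrm E\sum_{j\le N}f(m_j,T_j)\le\liminf_{V\to\infty}\frac1V\int_0^V\!\!\int\mathrm E\big[\tau(u-)f(m,T^{u,m})\big]\,\Lambda(dm)\,du.$$
Apply the Cauchy–Schwarz inequality and Lemma 3.5(a). Taking $f=1$ and $f=T$ shows that a busy period has a finite expected number of jobs and a finite expected real length. Then (3.5) follows from (2.3). ∎

The last lemma converts conditional bounds into tail asymptotics. The split by job size is standard; compare Guillemin et al. (2004) and Li et al. (2026a).

**Lemma 3.7.** *Let $G$ be heavy-tailed, and let $\mu$ be a finite measure on pairs $(m,T)$ with $\mu(S>x)=O(G(x))$. Suppose that for some $\varepsilon,\theta,C>0$, all $y\ge0$ and all measurable $A$,*
$$
\mu\big(T>(1+\varepsilon)Y+yU(S),\ m\in A\big)\le Ce^{-\theta y}\mu(m\in A). \tag{3.6}
$$
*Then $\mu(T>x,\ (1+2\varepsilon)Y\le x)=o(G(x))$.*

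*Proof.* On the event in question, $T-(1+\varepsilon)Y>\varepsilon'x$ with $\varepsilon'=\varepsilon/(1+2\varepsilon)$, and $S\le r_{\max}x$.

On $A=\{S\le\delta x\}$, apply (3.6) with $y=\varepsilon'x/U(\delta x)\sim(\varepsilon'/\delta)\log x$. For small $\delta$ the resulting power of $x$ is $o(G(x))$, by (2.4).

On $A=\{\delta x<S\le r_{\max}x\}$, take $y=\varepsilon'x/U(r_{\max}x)\to\infty$. The contribution is $o(1)\,\mu(S>\delta x)=o(G(x))$. ∎

### 3.4. Response times under logarithmic sharing

**Theorem 3.8.** *Under the standing assumptions, LS is regenerative and has the following properties.*

*(a) $\mathrm E^{\rm LS}[T\mid m]\le CS$, and for every $\varepsilon>0$ there are $\theta,C>0$ such that*
$$\mathrm P^{\rm LS}\big(T>(1+\varepsilon)Y+yU(S)\mid m\big)\le Ce^{-\theta y},\qquad y\ge0.$$

*(b) If $A$ is a measurable set of marks such that $G_A(x)=\mathrm P(Y>x,\,m\in A)$ is heavy-tailed, then*
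$$\mathrm P^{\rm LS}(T>x,\ m\in A)\sim G_A(x).$$

*In particular, LS is strongly tail-optimal whenever $\mathrm P(Y>x)$ is heavy-tailed.*

**Remark 3.** Part (b) applies to each type of job separately. A type keeps the tail of its own ideal time even when it shares servers with types whose tails are much heavier.

*Proof of Theorem 3.8.* Part (a) follows by inserting Lemma 3.5 into (3.5), with $f$ supported on an arbitrary set of marks. We turn to (b).

**Upper bound.** By (a), Lemma 3.7 applies to the stationary law restricted to $\{m\in A\}$, with $G=G_A$. Thus
$$\mathrm P^{\rm LS}(T>x,\,m\in A)\le G_A\big(x/(1+2\varepsilon)\big)+o(G_A(x)).$$
Let $x\to\infty$ and then $\varepsilon\downarrow0$.

**Lower bound.** By (a), $\mathrm P^{\rm LS}(T>\eta x,\,S\le B)$ decays exponentially in $x$, so it is $o(G_A(x))$. Apply Lemma 3.1, and let $x\to\infty$ and then $\varepsilon\downarrow0$. ∎

## 4. Application to multi-server queues and mean response times

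### 4.1. Calculating explicit spare rates

For $n$ servers of unit speed, $\Phi(x)=\max\{\max_jx_j,\ \sum_jx_j/n\}$ and $\mathcal C_1=\{(x_0,X)\ge0:x_0\le1,\ x_0+X\le n\}$. Hence $r_1=\min\{1,n-\lambda\mathrm ES\}$, and Theorem 3.8 reads as follows.

**Corollary 4.1.** *Consider the M/G/$n$ queue with $\lambda\mathrm ES<n$ and $S$ regularly varying with index $-\alpha<-1$. Serve job $j$, whose attained service is $a_j$, at rate*
$$\frac{\log(e+a_j)}{\max\big\{\max_i\log(e+a_i),\ \frac1n\sum_i\log(e+a_i)\big\}}.$$
*Then (1.2) holds.*

**Example 4.2.** The following rates are read off from (2.2).

- For servers with speeds $c_1\ge\dots\ge c_n$, we have $r_1=\min\{c_1,\ \sum_ic_i-\lambda\mathrm ES\}$.
- Take two unit-speed servers, where class 1 jobs need one server and class 2 jobs need both at once. The system is stable when $\rho_1/2+\rho_2<1$, and
$$r_1=\min\{1-\rho_2,\ 2-2\rho_2-\rho_1\},\qquad r_2=1-\rho_2-\rho_1/2.$$
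- Take a network in which station $k$ has $n_k$ unit-speed servers and load $\rho_k$. Then $r_k=\min\{1,n_k-\rho_k\}$, and the optimal end-to-end tail is that of $\sum_is_i/r_{k_i}$.

### 4.2. Combining the mean and the tail

**Theorem 4.3.** *Let $G(x)=\mathrm P(Y>x)$ be heavy-tailed, and let $\pi_0$ be a regenerative policy with $\mathrm E^{\pi_0}T<\infty$. For every $\varepsilon_0>0$ there is a strongly tail-optimal regenerative policy $\pi$ with*
$$\mathrm E^\pi T\le\mathrm E^{\pi_0}T+\varepsilon_0.$$
*If $\pi_0$ is blind, so is $\pi$.*

**Remark 4.** Requiring the optimal tail therefore does not change the infimum of the mean over regenerative policies, with or without size information. Moreover, any regenerative family that is mean-optimal in heavy traffic can be made strongly tail-optimal at each load and remain mean-optimal in heavy traffic. See Grosof et al. (2018) for the heavy-traffic optimality of multi-server SRPT.

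*Proof of Theorem 4.3.* We define a policy $\pi_M$ for each integer $M\ge2$. In each busy period, follow $\pi_0$ until the $M$th arrival of the period or until $M$ time units have passed, whichever comes first. If the period has not ended by then, a *switch* occurs. Call the at most $M$ jobs then present *old*, and let $s_i$ be their remaining sizes.

Merge the old jobs into a single job, the *bundle*, whose work is done in rounds $0,1,2,\dots$. In round $l$, each unfinished old job in turn is served until it finishes or has received $2^l/M^2$ since the switch. Run LS on the bundle, treated as a fresh job, and on all later arrivals, until the system empties. None of this needs job sizes.

Let $H_M$ be the event that a switch occurs, and let $Q_M$ be the law of the bundle's mark on $H_M$, a sub-probability measure. Let $m_i$ be the initial part of this mark, up to the completion of old job $i$. Given the situation at the switch, the further time that job $i$ needs has the law of $T^{0,m_i}$.

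Within $m_i$, old job $j$ receives service at most
$$
\min\{s_j,\ 2s_i+M^{-2}\}. \tag{4.1}
$$
Job $i$ finishes within $2+\log_2^+(M^2s_i)$ rounds. So $m_i$ has at most $L_0w(S(m_i))$ stages, where $L_0$ depends only on $M$ and $L$. The same holds for the whole bundle, which is one of the $m_i$.

**1. The size of the bundle.** Let $N$ and $R$ be the number of jobs and the sum of their response times if $\pi_0$ were followed to the end of the busy period. By (2.3) and Wald's identity,
$$D=1+c_{\rm tot}R+\sum_{j\le N}S_j^p$$
is integrable. Since $H_M\subset\{N\ge M\}\cup\{R\ge M\}$, we have $\mathrm E[D;H_M]\to0$.

Order the remaining sizes as $s_{(1)}\ge s_{(2)}\ge\cdots$ and put $\Gamma=\sum_jjs_{(j)}$. Under $\pi_0$, the $i$th old job to leave cannot do so before an amount of work equal to the sum of the $i$ smallest remaining sizes has been done. Hence $\Gamma\le c_{\rm tot}R\le D$. Since $\sum_{i,j}\min\{s_i,s_j\}\le2\Gamma$, (4.1) gives
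$$
\sum_iS(m_i)\le4\Gamma+1\le5D. \tag{4.2}
$$

Next put $\beta=(p-1)/(2p-1)$ and $J=\lceil D^\beta\rceil$. Applying Hölder's inequality to the first $J$ terms gives
$$\sum_js_{(j)}\le J^{1-1/p}D^{1/p}+\Gamma/J\le3D^{1-\beta}.$$
With $p'=1/(1-\beta)\in(1,p]$, it follows that
$$
\int(1+S)^{p'}\,dQ_M\le C\,\mathrm E[D;H_M]\to0. \tag{4.3}
$$

**2. The mean.** By Lemma 3.5(a) and (4.2), the expected total time that old jobs spend in the system after the switch is at most $C\,\mathrm E[D;H_M]$.

For the later arrivals, consider a busy period of LS started by a job with mark $m$. Let $\chi(m)$ be the expected value of $\sum(1+T_j)$ over its other jobs. By (4.3) we can choose $M_n\to\infty$ so fast that
$$\Lambda'=\Lambda+\sum_nnQ_{M_n}$$
is a finite measure with a finite $p'$th moment of $S$ and with $\gamma<1$.

Lemmas 3.5(a) and 3.6 apply to $\Lambda'$, because they place no limit on the number of stages. So $\sum(1+T_j)$ has finite expectation over a busy period of the $\Lambda'$ system. The first mark of that period has law proportional to $\Lambda'$, and monotonicity gives $\int\chi\,d\Lambda'<\infty$.

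Therefore $\sum_nn\int\chi\,dQ_{M_n}<\infty$. In particular each $\pi_{M_n}$ is regenerative, and $\int\chi\,dQ_{M_n}\to0$. By (2.3), along $M=M_n$,
$$\mathrm E^{\pi_M}T\le\frac{\mathrm ER+C\,\mathrm E[D;H_M]+\int\chi\,dQ_M}{\mathrm E[N;H_M^c]}\longrightarrow\frac{\mathrm ER}{\mathrm EN}=\mathrm E^{\pi_0}T.$$
Fix $M=M_n$ so large that the mean is at most $\mathrm E^{\pi_0}T+\varepsilon_0$.

**3. The tail.** Fix $\varepsilon\in(0,1)$. We claim that the expected number of jobs in a busy period of $\pi_M$ with
$$
T>x\quad\text{and}\quad(1+6\varepsilon)Y\le x \tag{4.4}
$$
is $o(G(x))$. Jobs that leave before any switch have $T\le M$ and can be ignored. Old jobs are among the first $M$ arrivals, whose marks are iid, so
$$Q_M(S>x)\le M\,\mathrm P(S>x/M)=O(G(x)).$$

*Later arrivals.* Consider LS with intensity $\Lambda+\nu Q_M$. By (2.2), for small $\nu>0$ this system is stable and its ideal times are at most $(1+\varepsilon)Y$. By Lemmas 3.5(b) and 3.6, its stationary law satisfies (3.6) with $3\varepsilon$ in place of $\varepsilon$. Lemma 3.7 then shows that the expected number of jobs satisfying (4.4) in one of its busy periods is $o(G(x))$.

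The first mark of such a period has a law that dominates $\nu Q_M/(\lambda+\nu)$. By monotonicity, the claim holds for the jobs arriving after a switch.

*Old jobs.* Let $T_i'$ be the time that old job $i$ needs after the switch, so that $T_i\le M+T_i'$. By Lemma 3.5(b), the measure $\mu=\mathrm E\sum_i\delta_{(m_i,T_i')}$ satisfies (3.6). Also $\mu(S>x)\le MQ_M(S>x)=O(G(x))$. Lemma 3.7 gives
$$
\mu\big(T>x-M,\ (1+2\varepsilon)Y\le x-M\big)=o(G(x)). \tag{4.5}
$$

For fixed $\delta>0$, the probability that two of the first $M$ arrivals have size above $\delta x$ is $O(G(x)^2)$, which is negligible. Outside this event, (4.1) gives
$$Y(m_i)\le Y_i+M(2\delta x+1)/r_{\min},$$
where $Y_i$ is the ideal time of job $i$ itself. For small $\delta$ and large $x$, an old job satisfying (4.4) is therefore counted in (4.5). This proves the claim.

By (2.3) we conclude that
$$\mathrm P^{\pi_M}(T>x)\le G\big(x/(1+6\varepsilon)\big)+o(G(x)).$$
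Letting $x\to\infty$ and then $\varepsilon\downarrow0$ gives the upper bound. Theorem 3.2(a) gives the matching lower bound. ∎

## 5. Conclusion and further remarks

For heavy-tailed jobs in a preemptive service system, the optimal response time tail is the tail of the ideal time (2.2). Logarithmic sharing attains it at every stable load without sizes or parameters, and requiring this tail does not raise the infimum of the mean.

Several questions remain. Theorem 4.3 does not show that a single policy attains the optimal mean exactly together with the optimal tail, and its switching level $M$ depends on the traffic. Our results are asymptotic, and since the weights grow only logarithmically, convergence may be slow. Finally, the proofs use Poisson arrivals and free preemption. Extending them to renewal arrivals or to preemption costs would need further work.
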